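# A scan-independent bound on Higgs alignment without decoupling in the phenomenological MSSM

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scans of the phenomenological MSSM (pMSSM) indicate that the LHC data require the additional Higgs bosons to be heavy. This conclusion has an exception, alignment without decoupling, in which sfermion loops make the 125 GeV state SM-like at any value of $M_A$. We show that the lifetime of the electroweak vacuum removes this exception at low and moderate $\tan\beta$. At one-loop order in the Yukawa couplings, we derive an analytic inequality between the $\tau$ coupling of the observed state, the mass of the other CP-even Higgs boson and $\tan\beta$, valid for all trilinear couplings. Suppose that the left- and right-handed masses of each third generation sfermion differ by at most a factor of three and have a geometric mean above $2M_H$. Alignment is then impossible for $\tan\beta\le12.9$ if the sbottom and stau mixings are moderate, and for $\tan\beta\le7.4$ if they are arbitrary. In the first case, $|\kappa_\tau|\le1.05$ implies $M_H>510$ (440) GeV for $\tan\beta\le6$ (8).

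## 1. Introduction

The couplings of the 125 GeV Higgs boson to gauge bosons and third generation fermions agree with the Standard Model (SM) at about the ten per cent level [1–3]. Searches in the $\tau^+\tau^-$ channel have found no heavier state [4,5]. In the MSSM these results are complementary: the searches cover large $\tan\beta$, and the couplings constrain the pseudoscalar mass $M_A$ at lower $\tan\beta$.

In Ref. [6], Arbey, Battaglia, Djouadi and Mahmoudi compared $2\times10^8$ pMSSM points with the early data. They found a preference for $M_A\gtrsim400$ GeV, with a few exceptions, and no viable point in which the heavier scalar $H$ is the observed particle. The analysis was extended to Run 2 in Ref. [7]. A scan, however, cannot exclude a cancellation, and here one exists. Stop loops can compensate the tree-level mixing of the two CP-even states [8,9]. A dedicated study of this alignment without decoupling found viable points with additional Higgs bosons as light as 200 GeV, and others with $M_H=125$ GeV [10]. Solutions at $\tan\beta\lesssim10$ were mapped in Ref. [11]. Both possibilities became LHC benchmarks [12], and the first is still used in the latest ATLAS search [5].

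The cancellation needs large values of $\mu$ and $A_t$, which are known to endanger the vacuum [11,13]. The closest work to ours is that of Hollik, Weiglein and Wittbrodt [14]. They showed numerically that the vacuum of the alignment benchmark is short-lived. After varying $\mu$ and $A$ around one of its points, they concluded that alignment and a long lifetime are in some tension. This leaves open whether other sfermion masses, sbottom and stau loops, or a partial cancellation can rescue a light Higgs sector.

Here we address these three possibilities together. We obtain closed-form necessary conditions for a long-lived vacuum and use them to bound the loop corrections over the whole allowed region. The outcome is a lower limit on $M_H$ that cannot be evaded by tuning $\mu$, $A_t$, $A_b$ and $A_\tau$. We know of no earlier limit of this kind. Analytic conditions for *absolute* stability [15] have been used to bound sfermion loops in another context [16], but they also reject acceptable metastable vacua. The usual metastability conditions are fits to numerical bounces [17–19].

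The derivation and its consequences are given in Section 2, and Section 3 concludes.

## 2. Analysis and Results

We consider the CP- and flavour-conserving MSSM and write $s=\sin\beta$, $c=\cos\beta$, $t_\beta=\tan\beta$. The real parts $h=(h_d,h_u)$ of the neutral Higgs fields have kinetic term $(\partial h)^2$. The vacuum is at $h_0=v\,n_0/\sqrt2$, with $n_0=(c,s)$ and $v=246.22$ GeV.

The CP-even mass matrix $\mathcal M^2_{ij}=\frac12\partial_i\partial_jV$ has eigenvalues $M_h^2\le M_H^2$. We call $M_0=125.1$ GeV the mass of the observed state, $e=(e_d,e_u)$ its unit eigenvector, and $M'$ the other mass. Relative to the SM, the observed state couples to gauge bosons and down-type fermions with strengths

$$\kappa_V=e\cdot n_0,\qquad \kappa_d=e_d/c .$$

For each $f=t,b,\tau$, let $m_L^2$ and $m_R^2$ be the diagonal entries of the sfermion mass matrix, and define

$$\bar m=\frac{m_L+m_R}{2},\qquad w=\frac{m_L-m_R}{m_L+m_R},\qquad r=\frac{1+|w|}{1-|w|},\qquad \eta=\frac{M_H^2}{m_Lm_R}. \tag{1}$$

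Thus $r$ is the ratio of the larger mass to the smaller. The off-diagonal entries are

$$T_t(h)=y_t(A_th_u-\mu h_d),\qquad T_{b,\tau}(h)=y_{b,\tau}(A_{b,\tau}h_d-\mu h_u). \tag{2}$$

We make two standard approximations. In the Higgs mass matrix we keep the tree level and the one-loop terms of fourth order in the Yukawa couplings, at leading order in $v^2/m_{L,R}^2$. This is the order of the one-loop alignment conditions of Refs. [9,11], and at this order $\kappa_\tau=\kappa_d$. For tunnelling we use the tree-level potential, as in Ref. [14], with $\mathcal M^2$ as its quadratic Higgs term. The vacuum is long-lived if the bounce action satisfies $B\ge B_0=400$ [17].

With the couplings evaluated at the sfermion mass scale, we assume

$$y_t^2\le\tfrac34,\quad g_3^2\le\tfrac98,\quad g^2\le0.42,\quad g'^2\le0.14,\quad y_{b,\tau}\le\frac{t_\beta}{40}, \tag{3}$$

$$1\le t_\beta\le15,\qquad r\le10,\qquad \eta\le\tfrac14 . \tag{4}$$

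The gauge couplings satisfy (3) at the TeV scale. The SM top coupling at 1.2 TeV gives $y_t^2s^2\simeq0.71$, which satisfies (3) for $t_\beta\gtrsim5$. At lower $t_\beta$ the Higgs mass calls for heavier stops, and the running coupling is smaller. The range of $y_b$ allows threshold corrections down to $\Delta_b\simeq-0.4$ at large $t_\beta$.

No scan or numerical bounce is used. All the limits below follow from the closed expressions that we give.

### 2.1 SUSY corrections to the Higgs couplings

The corrections enter through the single quantity $\Lambda=(\mathcal M^2n_0)_d/c$. The spectral decomposition of $\mathcal M^2$ gives

$$\mathcal M^2n_0=M'^2n_0-(M'^2-M_0^2)\kappa_V\,e .$$

Its $d$ component is the sum rule

$$(\kappa_V\kappa_d-1)\,(M'^2-M_0^2)=M_0^2-\Lambda . \tag{5}$$

This is a rewriting of the relations of Refs. [8,9]. It holds for any mixing angle and for either identification of the observed state. Exact alignment, $e=n_0$, requires $\Lambda=M_0^2$.

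Write the Higgs potential as $V_2+V_4$, the sum of its quadratic and quartic parts. Euler's identity gives $2\mathcal M^2h_0=\nabla V_2+3\nabla V_4$. Using the minimum condition for $h_d$, we obtain

$$\Lambda=\frac{v^2}{2c}\,\frac{\partial V_4}{\partial h_d}(n_0). \tag{6}$$

A term that depends only on $h_u$ does not affect this argument. The large top–stop logarithm that raises the Higgs mass therefore drops out. The tree-level term $V_4=\frac18(g^2+g'^2)(h_u^2-h_d^2)^2$ contributes $M_Z^2\cos2\beta$, so that

$$\Lambda=M_Z^2\cos2\beta+\Lambda_t+\Lambda_b+\Lambda_\tau .$$

The sfermion terms are known [20], and we rederive them in the form we need. Let $p=y_t^2h_u^2$ for stops and $p=y_f^2h_d^2$ otherwise. A sfermion pair with $N_c$ colours adds to the potential

$$\frac{N_c}{16\pi^2}\int_0^\infty q\,dq\,\ln\!\left[(q+m_L^2+p)(q+m_R^2+p)-T_f^2\right].$$

The quartic terms that contain $T_f$ are

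$$\Delta V_4=\frac{N_c}{16\pi^2}\left(p\,T_f^2J_1-\tfrac12T_f^4J_2\right), \tag{7}$$

$$J_1=\int_0^\infty\!\frac{dq}{(q+m_L^2)(q+m_R^2)}=\frac{F}{\bar m^2},\qquad J_2=\int_0^\infty\!\frac{q\,dq}{(q+m_L^2)^2(q+m_R^2)^2}=\frac{\gamma F}{\bar m^4},$$

where

$$F=\frac{\operatorname{artanh}w}{w}=\sum_{k\ge0}\frac{w^{2k}}{2k+1},\qquad \gamma F=\frac{(1+w^2)F-1}{8w^2}=\sum_{k\ge0}\frac{k+1}{4k+6}\,\frac{w^{2k}}{2k+1}. \tag{8}$$

Hence $\gamma$ is a weighted mean of the increasing sequence $(k+1)/(4k+6)$, with weights that shift to larger $k$ as $|w|$ grows. Both $F$ and $\gamma$ increase with $|w|$, and $\frac16\le\gamma<0.18$ for $r\le10$. We set

$$C=\frac{3v^2}{16\pi^2}=1151.7\ {\rm GeV}^2 .$$

*a) Stop loops.* With $X_t=A_t-\mu/t_\beta$, Eqs. (6) and (7) give

$$\Lambda_t=C\,F\,y_t^4s^2\,t_\beta\,\frac{\mu X_t}{\bar m^2}\left(\gamma\frac{X_t^2}{\bar m^2}-1\right). \tag{9}$$

For $m_L=m_R$ this agrees with Eq. (16) of Ref. [11].

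*b) Sbottom and stau loops.* Define $a=y_fA_f/\bar m$, $\zeta=y_f|\mu|/\bar m$ and $x=ca-s\,y_f\mu/\bar m$. Then

$$\Lambda_f=\frac{N_c}{3}\,C\,F\left[y_f^2\,x(x+ca)-\gamma\,\frac{x^3a}{c}\right]. \tag{10}$$

We have dropped a logarithm multiplied by $y_f^4c^2<10^{-4}$, which amounts to a few GeV$^2$.

### 2.2 Constraints from the vacuum lifetime

We keep four real fields: $h_d$, $h_u$ and one colour component of each of $\tilde f_L$ and $\tilde f_R$. All other fields can be set to zero consistently with their equations of motion. For a displacement $\phi$ from the vacuum, the potential is $P_2(\phi)+P_3(\phi)+P_4(\phi)$, with $P_k$ homogeneous of degree $k$. Here $P_2$ is positive definite and $P_4\ge0$.

Let $\mathcal T=\int d^4x\,(\partial\phi)^2$ and $\mathcal U=\int d^4x\,(P_2+P_3+P_4)$. We use the theorem of Coleman, Glaser and Martin [21], extended to several fields in Ref. [22]. It states that, if such a potential is negative somewhere, the bounce of least action is a rescaled minimiser of $\mathcal T$ at fixed $\mathcal U<0$. Rescaling lengths by $\ell$ turns the action into $\ell^2\mathcal T+\ell^4\mathcal U$, whose maximum is $\mathcal T^2/(4|\mathcal U|)$. Therefore

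$$B\le\frac{\mathcal T^2}{4|\mathcal U|}\quad\text{for every configuration with }\mathcal U<0. \tag{11}$$

Trial configurations are a familiar way of exploiting this property [23]. We take $\phi=\phi_0\,e^{-|x|^2/2}$, for which

$$\mathcal T=2\pi^2|\phi_0|^2,\qquad \mathcal U=\pi^2\left(P_2+\tfrac49P_3+\tfrac14P_4\right)(\phi_0).$$

A long lifetime thus requires, for every vector $\phi_0$,

$$P_2+\frac49P_3+\frac14\left(P_4+\frac{4\pi^2}{B_0}|\phi_0|^4\right)\ge0. \tag{12}$$

As a check on the Gaussian, consider a canonical field with potential $\frac12m^2\varphi^2-\frac13\lambda\varphi^3$. The same ansatz gives $B\le225\,m^2/\lambda^2$, and the true value is $205\,m^2/\lambda^2$ [24]. The loss is 5% in the cubic coupling.

Write $\phi_0=(n,\phi_L,\phi_R)$, where $n$ is the Higgs displacement. We average (12) over this vector and $(-n,-\phi_L,\phi_R)$. The average removes the left–right mass term from $P_2$. It also removes every cubic term generated by shifting the Higgs fields in the quartic potential. It leaves $P_4$ unchanged, together with

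$$\bar P_2=n^T\mathcal M^2n+m_L^2\phi_L^2+m_R^2\phi_R^2,\qquad \bar P_3=2T_f(n)\,\phi_L\phi_R .$$

The averaged inequality holds for all real multiples of $\phi_0$. Its discriminant must then be non-positive:

$$\bar P_3^2\le\frac{81}{16}\,\bar P_2\left(P_4+\frac{4\pi^2}{B_0}|\phi_0|^4\right).$$

We now choose $|n|=1$, $\phi_L^2=(1-w)/2$ and $\phi_R^2=(1+w)/2$. This gives $|\phi_0|^4=4$, $\bar P_2=n^T\mathcal M^2n+m_Lm_R$ and $\bar P_3^2=T_f(n)^2m_Lm_R/\bar m^2$. We obtain

$$\frac{T_f(n)^2}{\bar m^2}\le\frac{81}{16}\left(1+\frac{n^T\mathcal M^2n}{m_Lm_R}\right)S,\qquad S=\frac{16\pi^2}{B_0}+P_4 . \tag{13}$$

The factor in parentheses is at most $1+\eta$, and $16\pi^2/B_0=0.3948$.

Let $\Delta=n_u^2-n_d^2$, and let $n_f=n_u$ for stops and $n_f=n_d$ otherwise. The $F$- and $D$-terms give

$$P_4=y_f^2n_f^2+\left[\frac{y_f^2}{4}(1-w^2)+\frac{g_3^2}{6}w^2\right]+D, \tag{14}$$

$$D=\frac{g^2}{8}\left(\Delta-I\phi_L^2\right)^2+\frac{g'^2}{8}\left(\Delta+Y_L\phi_L^2+Y_R\phi_R^2\right)^2 .$$

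Here $(I,Y_L,Y_R)$ equals $(1,\frac13,-\frac43)$ for stops, $(-1,\frac13,\frac23)$ for sbottoms and $(-1,-1,2)$ for staus. The $g_3$ term is absent for staus. By (3), the square bracket is at most $3/16$ and $y_{b,\tau}^2\le9/64$. Since $D$ is convex in $w$, it is largest at $w=\pm1$. We need four cases.

*a) Stops, $n=(1,0)$.* Here $D\le0.0525\left(\frac{3-w}{2}\right)^2+0.0175\left(\frac{9+5w}{6}\right)^2\le0.2178$, so $S\le0.8001$.

*b) Sbottoms and staus, $n=(1,0)$.* Here $D\le0.07$, so $S\le0.793$.

*c) Stops, $n=(\pm\frac12,\frac{\sqrt3}{2})$.* Here $D\le0.0253\,w^2$, so $S\le0.608+\frac34y_t^2$.

*d) Sbottoms and staus, $n=(\pm\frac12,\frac{\sqrt3}{2})$.* For sbottoms $D\le0.0525(1-\frac w2)^2+0.0175(1+\frac w6)^2$, and for staus $D\le0.07+0.0525\,w^2$. Keeping the $w$ dependence in (14), both give $S\le0.536+0.047|w|+0.166\,w^2$.

Inserting these values in (13), a long-lived vacuum must satisfy

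$$\frac{y_t|\mu|}{\bar m}\le\xi_1,\qquad \frac{y_t(\sqrt3|A_t|+|\mu|)}{\bar m}\le2\xi_2\qquad\text{(stops)}, \tag{15}$$

$$|a|\le\xi_1,\qquad \sqrt3\,\zeta+|a|\le2\xi_3\qquad\text{(sbottoms and staus)}, \tag{16}$$

where

$$\xi_1=2.013\sqrt{1+\eta},\qquad \xi_2^2=\tfrac{81}{16}(1+\eta)\left(0.608+\tfrac34y_t^2\right),$$

$$\xi_3^2=\tfrac{81}{16}(1+\eta)\left(0.536+0.047|w|+0.166\,w^2\right).$$

The first condition reads $y_t|\mu|\le1.01\,(m_L+m_R)\sqrt{1+\eta}$. It is strongest when $H$ is light, because the tunnelling proceeds along $h_d$. Additional decay channels can only shorten the lifetime, so they cannot invalidate (15) or (16).

The alignment benchmark [12] has $\mu=3\bar m$, so $y_t|\mu|/\bar m\simeq2.5$. It violates (15), in agreement with the numerical result of Ref. [14]. The solutions of Ref. [11] with $|\mu|/\bar m\simeq2$–3 and $|A_t|/\bar m\simeq3$ also violate (15).

### 2.3 Constraints on $M_H$ and $\tan\beta$

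We now bound $\Lambda$ over the region defined by (15) and (16).

*a) Stop loops.* Put $u=y_t|X_t|/\bar m$ and $z=y_t|\mu|/\bar m$. We show that

$$\Lambda_t\le\sqrt{3/8}\;\xi_1\,C\,F\,t_\beta . \tag{17}$$

If $\mu X_t\le0$, Eq. (9) reads $\Lambda_t=CFs^2t_\beta\,zu(y_t^2-\gamma u^2)$. The maximum of $u(y_t^2-\gamma u^2)$ is $2y_t^3/(3\sqrt{3\gamma})\le\sqrt{3/8}$. Since $z\le\xi_1$, Eq. (17) follows.

If $\mu X_t>0$, then $\Lambda_t=CFs^2t_\beta\,zu(\gamma u^2-y_t^2)$, and we may assume that the last factor is positive. In this case $|A_t|\ge|X_t|$, so (15) gives $z\le\sqrt3(u_1-u)$ with $u_1=2\xi_2/\sqrt3$. Using $u(u_1-u)\le\frac12(u_1^2-u^2)$ and then maximising over $u^2$, we find

$$zu(\gamma u^2-y_t^2)\le\frac{\sqrt3}{2}(u_1^2-u^2)(0.18\,u^2-y_t^2)\le1.203\,(0.18\,u_1^2-y_t^2)^2 .$$

Here $u_1^2=(1+\eta)(4.104+5.0625\,y_t^2)$. For $y_t^2\le\frac34$, the right-hand side is below 0.66 at $\eta=0$ and below 1.28 at $\eta=\frac14$, and it is convex in $\eta$. The function $\sqrt{3/8}\,\xi_1$ is concave and exceeds 1.23 and 1.37 at the same two points. This proves (17) in the second case.

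*b) Sbottom and stau loops.* The last term of (10) is positive only if $xa<0$. In that case $s\zeta=|x|+c|a|$, so $|x|\le s\zeta$. In the first term we use $|x|\le\zeta+c|a|$ and $y_f\le t_\beta/40$. The square bracket in (10) is therefore at most

$$\gamma\,\zeta^3|a|\,t_\beta+\frac{(t_\beta\zeta+|a|)(t_\beta\zeta+2|a|)}{1600}. \tag{18}$$

We call the mixing *moderate* if $\zeta\le\frac12$ for both sbottoms and staus. This corresponds to $|\mu|t_\beta\lesssim35\,\bar m_{\tilde b}$ and $|\mu|t_\beta\lesssim50\,\bar m_{\tilde\tau}$. By (15), it is automatic when $y_f/\bar m_{\tilde f}\le0.22\,y_t/\bar m_{\tilde t}$.

For moderate mixing we insert $\zeta=\frac12$ and $|a|=\xi_1\le2.251$. The second term of (18) divided by $t_\beta$ is then convex in $t_\beta$, and it is below 0.009 at both $t_\beta=1$ and $t_\beta=15$.

For arbitrary mixing we use the second condition in (16). It gives $\zeta^3|a|\le\frac{3\sqrt3}{16}\xi_3^4$. It also bounds the numerator in (18) by

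$$4\xi_3^2\max(t_\beta/\sqrt3,\,1)\max(t_\beta/\sqrt3,\,2)\le20\,\xi_3^2\,t_\beta .$$

Hence (18) is at most $k\,t_\beta$, with

$$k=\frac{\gamma\xi_1}{8}+0.009\quad\text{(moderate)},\qquad k=\frac{3\sqrt3}{16}\gamma\,\xi_3^4+\frac{\xi_3^2}{80}\quad\text{(arbitrary)}. \tag{19}$$

All these expressions increase with $|w|$ and $\eta$, so we evaluate them at the largest values found among the three sfermion pairs. Adding the three contributions in (5) gives our main result. **Every point that satisfies (3) and (4) and has a long-lived vacuum obeys**

$$(\kappa_V\kappa_\tau-1)(M'^2-M_0^2)\ \ge\ N(t_\beta)\equiv M_0^2+M_Z^2\,\frac{t_\beta^2-1}{t_\beta^2+1}-K\,t_\beta , \tag{20}$$

$$K=C\,F\left(\sqrt{3/8}\;\xi_1+\tfrac43\,k\right). \tag{21}$$

The function $N$ is concave for $t_\beta\ge1$ and positive at $t_\beta=1$. It therefore stays positive up to the value $t_*$ given in Table 1, and exact alignment is impossible for $t_\beta\le t_*$.

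| $r\le$ | $F$ | $\gamma$ | Moderate, $\eta\le\frac1{25}$ | Moderate, $\eta\le\frac14$ | Arbitrary, $\eta\le\frac1{25}$ | Arbitrary, $\eta\le\frac14$ |
|---|---|---|---|---|---|---|
| 1 | 1 | 0.1667 | 1530 (15) | 1680 (14.2) | 2170 (10.9) | 2610 (9.1) |
| 3 | 1.0986 | 0.1699 | 1680 (14.2) | 1840 (12.9) | 2590 (9.1) | 3180 (7.4) |
| 10 | 1.4071 | 0.1790 | 2160 (11.0) | 2370 (10.0) | 3780 (6.2) | 4720 (4.9) |

*Table 1: $K$ in GeV$^2$, rounded up, and in parentheses $t_*$, rounded down, for moderate and arbitrary sbottom and stau mixing. We use $M_0^2=15650$ GeV$^2$ and $M_Z^2=8315$ GeV$^2$. The entry 15 is the end of the range (4).*

Equation (20) also controls partial cancellations. Let the observed state be $h$, and let $t_\beta\le t_*$. Then $\kappa_V\kappa_\tau>1$. A suppressed or wrong-sign $\tau$ coupling cannot occur, which excludes the vanishing coupling regime discussed in Ref. [6] over this range of $t_\beta$. Since $|\kappa_V|\le1$, an experimental limit $|\kappa_\tau|\le1+\delta$ or $|\kappa_\tau/\kappa_V|\le1+\delta$ implies

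$$M_H^2\ \ge\ M_0^2+\frac{N(t_\beta)}{\delta}. \tag{22}$$

Assuming no non-SM decays, ATLAS and CMS measured $\kappa_\tau=0.93\pm0.07$ [1] and $0.92\pm0.08$ [2]. We take $\delta=0.05$ as a reference value, which puts $1+\delta$ more than two standard deviations above their uncorrelated average. This is not a fit, and a limit from the newer combinations [3] can be inserted in (22) directly. Table 2 also shows $\delta=0.01$, as an example of Higgs factory precision.

| Mixing | $\delta$ | $t_\beta=2$ | 4 | 6 | 8 | 10 |
|---|---|---|---|---|---|---|
| Moderate | 0.05 | 590 | 570 | 510 | 440 | 350 |
| Arbitrary | 0.05 | 540 | 470 | 320 | – | – |
| Moderate | 0.01 | 1300 | 1250 | 1120 | 950 | 740 |
| Arbitrary | 0.01 | 1200 | 1020 | 670 | – | – |

*Table 2: Lower limits on $M_H$ in GeV from Eq. (22), for $r\le3$ and $\eta\le\frac14$.*

The condition on $\eta$ involves $M_H$, but the argument is not circular. If $\sqrt{m_Lm_R}\ge1.2$ TeV for the three pairs, then either $M_H>600$ GeV or $\eta\le\frac14$. The first two rows hold in both cases. The last two rows hold in the same way for $\sqrt{m_Lm_R}\ge2.6$ TeV.

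#### 2.3.1 The heavier scalar as the observed state

Now let $M_H=M_0$. The condition $\eta\le\frac1{25}$ then only requires $\sqrt{m_Lm_R}\ge630$ GeV. For $t_\beta\le t_*$, Eq. (20) and $0\le M_0^2-M_h^2\le M_0^2$ give

$$\kappa_V\kappa_\tau\le1-\frac{N(t_\beta)}{M_0^2}, \tag{23}$$

whatever the values of $M_h$, $M_A$ and $M_{H^\pm}$.

For $r\le3$, even the loose requirement $\kappa_V\kappa_\tau\ge0.7$ forces $t_\beta>11.3$ for moderate mixing and $t_\beta>7.3$ for arbitrary mixing. The $M_H^{125}$ benchmark lies at $t_\beta\simeq5$–6 [12], so it cannot be repaired by retuning within these ranges. Both limits also exceed the bound $t_\beta\lesssim5$ for $90<M_A<250$ GeV quoted in Ref. [6] from the $\tau\tau$ searches.

Equation (23) does not exclude $\kappa_\tau\simeq-1$. That case must be tested by the direct searches for the other Higgs bosons.

#### 2.3.2 Light higgsinos and the $\tau\tau$ searches

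Equation (22) weakens where the $\tau\tau$ searches become effective. In the $M_h^{125}$ scenario, ATLAS excludes $t_\beta>8$ even at $M_A=1$ TeV [4]. As noted in Ref. [6], decays into charginos and neutralinos can dilute such limits. Unsuppressed decays of this kind require a higgsino in the final state, hence $|\mu|\lesssim M_H$. In that region our bound becomes stronger.

Take $M_h=M_0$, $|\mu|\le M_H$, $8\le t_\beta\le15$, $|\kappa_\tau|\le1.05$ and $\sqrt{m_Lm_R}\ge1.2$ TeV. From $\eta\le\frac14$ we have $|\mu|\le\bar m/2$, so $z\le\sqrt3/4$ and $\zeta\le\frac3{16}$.

We apply (13) to the stops with $n=(0,1)$. In this direction $D\le0.0545$, and

$$n^T\mathcal M^2n\le M_0^2+M_H^2\kappa_d^2c^2\le0.017\,m_Lm_R .$$

For $\mu X_t>0$ it follows that $u^2\le5.149\,(0.637+y_t^2)$. Hence $u\le2.673$ and $\gamma u^2-y_t^2\le0.591$, which gives $\Lambda_t\le0.685\,CFt_\beta$. For $\mu X_t\le0$ the coefficient is smaller, at most $\sqrt{3/8}\,z<0.27$. By (18), sbottoms and staus add at most $0.016\,CFt_\beta$.

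For $r\le3$ we may thus use $K=890$ GeV$^2$ in (22). This gives $M_H>470$ GeV throughout $8\le t_\beta\le15$. When the higgsinos are light enough to weaken the direct search, the coupling measurement alone constrains this range.

#### 2.3.3 Sensitivity to the approximations

The inequalities above are strict within the approximations stated at the start of this section. We have not bounded the omitted terms. These are the one-loop terms involving electroweak gauge couplings, the two-loop terms not absorbed into the running $y_t$ [11], and corrections of order $v^2/m_{L,R}^2$. We expect them to change $K$ by 10–20% for TeV-scale sfermions, but this is an estimate.

Their effect can be followed in (20). Raising $K=1840$ GeV$^2$ by 25% lowers $t_*$ from 12.9 to 10.3, and the limit on $M_H$ at $t_\beta=6$ from 510 to 450 GeV. The leading part of $K$ scales approximately as $y_t^3$. An electroweak vertex correction $\Delta_\tau$, typically a few per cent here, multiplies $\kappa_\tau-\kappa_V$ by $(1-\Delta_\tau/t_\beta^2)/(1+\Delta_\tau)$.

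Corrections to the tunnelling rate act as a shift of $B_0$, to which the stop bound is only weakly sensitive. Lowering $B_0$ from 400 to 300 raises $\xi_1$ by 8%.

## 3. Conclusions

We have derived closed-form conditions for a long-lived electroweak vacuum and used them to bound the sfermion loops that control Higgs mixing in the pMSSM. The resulting inequality, Eq. (20), turns the preference for decoupling found in Ref. [6] into a limit that holds point by point. It also extends the tension found around one benchmark in Ref. [14] to unequal stop masses, sbottom and stau loops, and incomplete cancellations.

For left–right mass ratios up to three and moderate sbottom and stau mixing, alignment without decoupling is impossible for $\tan\beta\le12.9$. A limit $|\kappa_\tau|\le1.05$ then requires $M_H>440$ GeV for all $\tan\beta\le8$, and an SM-like heavier scalar requires $\tan\beta>11.3$. Weaker limits hold for arbitrary mixing and for mass ratios up to ten.

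Limits obtained in a fixed benchmark can be numerically stronger than ours, but they apply only to the chosen soft terms. Our result is established at one-loop Yukawa order. It does not cover CP violation, or third generation sfermions with a geometric mean mass below $2M_H$.

## References

[1] ATLAS Collaboration, Nature 607 (2022) 52.

[2] CMS Collaboration, Nature 607 (2022) 60.

[3] ATLAS Collaboration, arXiv:2608.07332; CMS Collaboration, arXiv:2602.18611.

[4] ATLAS Collaboration, Phys. Rev. Lett. 125 (2020) 051801, arXiv:2002.12223.

[5] ATLAS Collaboration, arXiv:2612.07685.

[6] A. Arbey, M. Battaglia, A. Djouadi and F. Mahmoudi, Phys. Lett. B720 (2013) 153, arXiv:1211.4004.

[7] A. Arbey, M. Battaglia, A. Djouadi, F. Mahmoudi, M. Mühlleitner and M. Spira, arXiv:2201.00070.

[8] M. Carena, I. Low, N. R. Shah and C. E. M. Wagner, JHEP 1404 (2014) 015.

[9] M. Carena, H. E. Haber, I. Low, N. R. Shah and C. E. M. Wagner, Phys. Rev. D91 (2015) 035003, arXiv:1410.4969.

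[10] P. Bechtle et al., Eur. Phys. J. C77 (2017) 67.

[11] H. E. Haber, S. Heinemeyer and T. Stefaniak, Eur. Phys. J. C77 (2017) 742, arXiv:1708.04416.

[12] E. Bagnaschi et al., Eur. Phys. J. C79 (2019) 617, arXiv:1808.07542.

[13] K. Freese, A. López, N. R. Shah and B. Shakya, arXiv:1509.05076.

[14] W. G. Hollik, G. Weiglein and J. Wittbrodt, JHEP 1903 (2019) 109, arXiv:1812.04644.

[15] J. M. Frère, D. R. T. Jones and S. Raby, Nucl. Phys. B222 (1983) 11; J. A. Casas, A. Lleyda and C. Muñoz, Nucl. Phys. B471 (1996) 3.

[16] R. S. Gupta, S. Jäger, Y. Kats, G. Perez and E. Stamou, arXiv:1512.05332.

[17] A. Kusenko, P. Langacker and G. Segrè, Phys. Rev. D54 (1996) 5824.

[18] N. Blinov and D. E. Morrissey, JHEP 1403 (2014) 106, arXiv:1310.4174.

[19] T. Kitahara and T. Yoshinaga, JHEP 1305 (2013) 035, arXiv:1303.0461.

[20] H. E. Haber and R. Hempfling, Phys. Rev. D48 (1993) 4280; M. Carena, M. Quirós and C. E. M. Wagner, Nucl. Phys. B461 (1996) 407.

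[21] S. Coleman, V. Glaser and A. Martin, Commun. Math. Phys. 58 (1978) 211.

[22] H. Brezis and E. H. Lieb, Commun. Math. Phys. 96 (1984) 97; K. Blum, M. Honda, R. Sato, M. Takimoto and K. Tobioka, JHEP 1705 (2017) 109.

[23] I. Dasgupta, Phys. Lett. B394 (1997) 116; U. Sarid, Phys. Rev. D58 (1998) 085017.

[24] F. C. Adams, Phys. Rev. D48 (1993) 2800.
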